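\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Dynamical Degrees of Non-Autonomous Maps]
{Chain Conditions for Dynamical Degrees of Non-Autonomous Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{algebraic entropy} of a non-autonomous rational difference
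equation is the exponential growth rate of the degrees of its
iterates. We fix the order and the degree of the equation and allow
its coefficients to lie in an arbitrary difference field. We prove
that: (1) the possible entropies form a closed well-ordered set, so
there is a gap above zero; (2) vanishing of the entropy is equivalent
to finitely many difference equations on the coefficients, and is
detected by the degree of a single iterate; (3) under later and later
confinement, the entropy tends to that of the generic equation. The
results hold in every dimension and characteristic and for all
dynamical degrees. They apply to relative dynamical degrees of fibered
maps, uniformly in the base.
\end{abstract}

\maketitle

\section{Introduction}

Let $(K,\s)$ be a \emph{difference field}, that is, a field together
with an endomorphism, and let $f:\PP^N_K\dashrightarrow\PP^N_K$ be
a dominant rational map. Write $f^\s$ for the map obtained by applying
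$\s$ to the coefficients of $f$. The \emph{twisted iterates} and the
\emph{dynamical degrees} of $f$ are
\[
  f^{[n]}=f^{\s^{n-1}}\circ\cdots\circ f^\s\circ f,
  \qquad
  \lambda_i(f)=\lim_{n\to\infty}\deg_i\bigl(f^{[n]}\bigr)^{1/n},
\]
where $\deg_i$ is the degree of the strict preimage of a general
linear space of codimension $i$.

There are two basic examples. If $K$ is the field of meromorphic
functions of $z$ and $\s$ is the shift $z\mapsto z+1$, then $f$ is a
non-autonomous difference equation $x(z+1)=f(z;x(z))$ of order $N$,
and $\log\lambda_1(f)$ is its algebraic entropy in the sense of Bellon
and Viallet~\cite{BV}. We call the equation \emph{integrable} if
$\lambda_1(f)=1$. If $K$ is the function field of a variety $B$ and
$\s$ comes from a dominant self-map of $B$, then $f$ is a skew product
on $B\times\PP^N$, and the $\lambda_i(f)$ are its relative dynamical
degrees; see Abboud and Xie~\cite{AX}.

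In practice one looks for integrable equations by computing a few
iterates and imposing difference equations on the coefficients, called
confinement conditions, that make the degrees drop. One may also
postpone the drop. This is the \emph{late confinement} of Hietarinta
and Viallet~\cite{HV}, and postponing it indefinitely is used to
predict the entropy of the unconstrained equation, including for
equations of higher order~\cite{GRWM,WMRG}. These procedures take for
granted some finiteness properties, which we formulate as three
questions. In each of them the order $N$ and a bound $d$ for the
degree of $f$ are fixed, while $(K,\s)$ is arbitrary.

\begin{question}
\label{question:gap}
Is the entropy of a non-integrable equation bounded away from zero?
More generally, does the set of entropies satisfy the descending chain
condition?
\end{question}

\begin{question}
\label{question:finite}
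Is integrability equivalent to finitely many conditions on the
coefficients? Is it determined by the degrees of a bounded number of
iterates?
\end{question}

\begin{question}
\label{question:late}
As the order of the conditions imposed on the coefficients tends to
infinity, does the entropy tend to that of the unconstrained equation?
\end{question}

Our main result answers all three questions affirmatively, for every
dynamical degree. We state it here for $\PP^N$ and prove it for
hypersurfaces of bounded degree.

\begin{theorem}
\label{theorem:main}
Fix $N,d\ge1$ and $1\le i\le N$. Let $(K,\s)$ range over all
difference fields of all characteristics, and let $f$ range over the
dominant rational self-maps of $\PP^N_K$ given by forms of degree $d$,
with common factors allowed.
\begin{itemize}
\item[\textup{(a)}]
\textup{(Corollary~\ref{corollary:dcc}):}
The numbers $\lambda_i(f)$ form a compact well-ordered subset of
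$\RR$. In particular, there is an $\e=\e(N,d)>0$ such that none of them
lies in $(1,1+\e)$.
\item[\textup{(b)}]
\textup{(Corollary~\ref{corollary:finite}):}
Let $c\ge1$. The inequality $\lambda_i(f)\le c$ is equivalent to a
fixed finite system of algebraic difference equations over $\ZZ$ in
the coefficients of $f$. Further, there are integers $n$ and $B$,
depending only on $N,d,i,c$, such that
\[
  \lambda_i(f)\le c
  \quad\Longleftrightarrow\quad
  \deg_i\bigl(f^{[n]}\bigr)\le B.
\]
\item[\textup{(c)}]
\textup{(Corollary~\ref{corollary:late}):}
Suppose that the coefficients of $f$ are difference polynomials in
unknown functions $u$. For each $\e>0$ there is a non-zero difference
polynomial $P$ such that every substitution $u=v$ with $P(v)\ne0$
gives a dominant map $f_v$ with
\[
  \lambda_i(f)-\e<\lambda_i(f_v)\le\lambda_i(f).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The closest earlier work concerns the autonomous case
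$\s=\mathrm{id}$. Xie proved that dynamical degrees are lower
semicontinuous in families over a noetherian scheme, first for
birational surface maps~\cite{X1} and then in general~\cite{X2}. He
deduced a gap above $1$ for self-maps of $\PP^N$ of bounded degree.
The passage from semicontinuity to well-ordering goes back to Blanc
and Cantat~\cite{BC}. These results do not cover
Theorem~\ref{theorem:main}. The iterate $f^{[n]}$ involves $n$ shifts
of each coefficient, so the natural parameter ring is a polynomial
ring in infinitely many variables. For skew products, the theorem
allows the dimension of the base and the degree of the base map to be
unbounded.

On the non-autonomous side, Mase~\cite{Ma} studied degree growth for
birational equations of order two that have a space of initial
conditions. Some of the difficulties in higher order are described
in~\cite{WGR}. We do not assume that $f$ is birational or that its
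singularities are confined.
\end{remark}

\begin{remark}
The constants $\e$, $n$, $B$ are not effective. The proof also needs
the bound on the degree, so it does not settle Xie's
question~\cite{X2} of whether there is a gap depending on the
dimension alone.
\end{remark}

The proof has two ingredients. The first is a lower bound for
$\lambda_i/\lambda_{i-1}$ in terms of the degrees of $f$ and $f^{[2]}$,
with constants that do not depend on $(K,\s)$. It is a twisted form of
Xie's recursive inequalities~\cite{X2}, and we prove it in full.
Applying such a bound to a high iterate in order to control
specializations is the technique of \cite[Theorem~4.3]{X1} and
\cite[Section~5]{SC}. The second ingredient is the Ritt--Raudenbush
basis theorem, which supplies a noetherian parameter space even though
the parameter ring is not noetherian.

The sections are as follows.
\begin{itemize}
\item[\S\ref{section:example}]
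We compute the entropy in a family with infinitely many late
confinements.
\item[\S\ref{section:degrees}]
We define twisted maps of hypersurfaces and record the basic
inequalities for their degrees.
\item[\S\ref{section:lowerbound}]
We prove the lower bound.
\item[\S\ref{section:semicontinuity}]
We prove that dynamical degrees are lower semicontinuous in difference
families.
\item[\S\ref{section:answers}]
We deduce Theorem~\ref{theorem:main}.
\end{itemize}

\section{A Late Confinement Example}
\label{section:example}

The example in this section shows what kind of conditions occur in
Theorem~\ref{theorem:main}. It is a non-autonomous variant of a family
due to Xie; see \cite[Section~4]{SC}. It is not used later.

\begin{proposition}
\label{proposition:example}
Let $(K,\s)$ have characteristic $0$, let $b\in K$ be an element whose
shifts $b_n=\s^n(b)$ are distinct, and let $a=b_m$ for some $m\ge1$.
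Put
\[
  f=\bigl[X(X-bZ)+(X-aZ)Y,\ (X-aZ)Y,\ (X-bZ)Z\bigr].
\]
Then $\lambda_1(f)$ is the positive root of $T^m=T^{m-1}+\cdots+T+1$.
\end{proposition}

Thus the condition $a=\s(b)$ gives an integrable equation that
contains an arbitrary function, while the conditions $a=\s^m(b)$ give
dynamical degrees that increase to $2$. In particular, there is no
ascending chain condition in Theorem~\ref{theorem:main}(a).

\begin{proof}
The map $f$ is birational, and its indeterminacy points are
$P=[0,1,0]$ and $[b,0,1]$. Its Jacobian is a constant multiple of
$(X-aZ)(X-bZ)^2$. It contracts the line $X=aZ$ to $[a,0,1]$. The base
ideal of $f$ at $[b,0,1]$ and the base ideal of $f^{-1}$ at $[a,0,1]$
are the maximal ideals. Finally, $f$ induces the identity on $Y=0$ and
the map $[x,1,0]\mapsto[x+1,1,0]$ on $Z=0$.

Let $C_n$ be the strict image of a generic line under $f^{[n]}$, and
let $d_n=\deg C_n=\deg_1(f^{[n]})$. The map $f^{[n]}$ is a local
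isomorphism at $[-n,1,0]$ and sends this point to $P$, so
$P\notin C_n$. Writing $Q_n=[b_n,0,1]$, we get
\[
  d_{n+1}=2d_n-\mult_{Q_n}C_n.
\]
For $0\le j<n$ with $j\ne n-m$, the map $f^{\s^j}$ fixes $Q_n$ and is a
local isomorphism there. Hence the multiplicity is $0$ if $n<m$. If
$n\ge m$, it equals $\mult_{Q_n}C_{n-m+1}$. This is the intersection
number $d_{n-m}$ of $C_{n-m}$ with the contracted line $X=b_nZ$, since
the only indeterminacy point on that line is $P$. Therefore
\[
  \sum_{n\ge0}d_nt^n=\frac{1}{1-2t+t^{m+1}}
  =\frac{1}{(1-t)(1-t-\cdots-t^m)},
\]
and the proposition follows.
\end{proof}

\begin{remark}
It matters that the coefficients lie in a field. Consider a sequence
of plane maps in which every $k$'th term is a fixed quadratic H\'enon
map and all other terms are the identity. Its growth rate is
$2^{1/k}$. So Question~\ref{question:gap} has a negative answer for
coefficients in the ring of all sequences.
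\end{remark}

\section{Degrees of Twisted Iterates}
\label{section:degrees}

From now on we fix $N\ge1$ and put
\[
  C_N=2^{N^2+N}.
\]

\begin{definition}
Let $e,k\ge1$. A \emph{twisted map of type $(e,k)$} consists of a
difference field $(K,\s)$, an absolutely irreducible form $G$ of degree
$e$ over $K$ defining a hypersurface $X\subset\PP^{N+1}_K$, and a tuple
$F=(F_0,\ldots,F_{N+1})$ of forms of degree $k$ over $K$, not all
divisible by $G$, that induces a dominant rational map
\[
  f:X\dashrightarrow X^\s.
\]
We denote this data by $f$, and we call $\max(e,k)$ its
\emph{complexity}.
\end{definition}

Self-maps of $\PP^N$ are obtained by taking $G$ to be a coordinate.
Every geometrically integral variety is birational to a hypersurface,
so up to birational conjugacy the definition covers twisted maps of
all such varieties. The iterate
$f^{[m]}:X\dashrightarrow X^{\s^m}$ is a twisted map over $(K,\s^m)$,
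and its $n$'th iterate is $f^{[mn]}$.

Let $\Gamma_M$ be the normalization, over $\bar K$, of the closure of
the image of
\[
  (\mathrm{id},f^{[1]},\ldots,f^{[M]}):
  X\dashrightarrow(\PP^{N+1})^{M+1}.
\]
For $0\le j\le M$, let $H_j$ be the pullback to $\Gamma_M$ of the
hyperplane class of the $j$'th factor. The classes $H_j$ are nef and
big. Their intersection numbers are therefore positive integers, and
they do not depend on $M$. Let $\tau$ be the degree of the function
field extension defined by $f$. Base change by $\s$ preserves
intersection numbers, so the projection formula gives
\begin{equation}
  \label{eqn:shift}
  (H_{j_1+1}\cdots H_{j_N+1})=\tau\,(H_{j_1}\cdots H_{j_N}).
\end{equation}
For $0\le i\le N$ we set
\[
  \deg_i\bigl(f^{[n]}\bigr)=(H_n^iH_0^{N-i}),
  \qquad
  D_i(n)=\frac{\deg_i(f^{[n]})}{e}.
\]
Thus $D_0(n)=1$. We also set $D_{N+1}(n)=0$.

\begin{proposition}
\label{proposition:basic}
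Let $f$ be a twisted map, and let $m,n\ge1$.
\begin{itemize}
\item[\textup{(a)}]
$D_{i-1}(n)D_{i+1}(n)\le D_i(n)^2$ for $1\le i\le N$.
\item[\textup{(b)}]
$D_i(m+n)\le C_ND_i(m)D_i(n)$ for $0\le i\le N$.
\item[\textup{(c)}]
For $0\le j\le N-1$ we have
\[
  (H_2^jH_1H_0^{N-1-j})\le 2^{j(N-1-j)}\,e\,D_j(1)D_{j+1}(1).
\]
\end{itemize}
\end{proposition}

By (b) and Fekete's lemma, the limit $\lambda_i(f)=\lim D_i(n)^{1/n}$
exists. It satisfies $\lambda_i(f^{[m]})=\lambda_i(f)^m$ and
\begin{equation}
  \label{eqn:fekete}
  1\le\lambda_i(f)^n\le C_N\deg_i\bigl(f^{[n]}\bigr)
  \quad\text{for all $n\ge1$.}
\end{equation}
By (a), the ratios $\mu_i(f)=\lambda_i(f)/\lambda_{i-1}(f)$ satisfy
\begin{equation}
  \label{eqn:mu}
  \mu_1(f)\ge\cdots\ge\mu_N(f)>\mu_{N+1}(f):=0.
\end{equation}

We use two standard facts about a projective variety of dimension $N$
over an algebraically closed field. See
\cite[Section~1.6 and Theorem~2.2.15]{La}, and see~\cite{Da,Hu} for
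arbitrary characteristic.
\begin{itemize}
\item
(Hodge index theorem) If $\Theta$ is a product of $N-2$ nef classes,
then the form $(A,B)\mapsto(AB\Theta)$ on real divisor classes has at
most one positive eigenvalue.
\item
(Siu's criterion) If $A$ and $B$ are nef real classes that satisfy
$(A^N)>N(A^{N-1}B)$, then $A-B$ is big.
\end{itemize}

The next lemma is a known form of the reverse Khovanskii--Teissier
inequality. See~\cite{JL} for the sharp constant, and see~\cite{Hu} for
the use of a related four-point inequality in the study of degree
growth.

\begin{lemma}
\label{lemma:reverse}
Let $A,B,C$ be nef and big classes.
\begin{itemize}
\item[\textup{(a)}]
If $\Theta$ is a product of $N-2$ nef and big classes, then
\[
  (AB\Theta)(C^2\Theta)\le2(AC\Theta)(BC\Theta).
\]
\item[\textup{(b)}]
If $p,q\ge0$ and $p+q\le N$, then
\[
  (A^pB^qC^{N-p-q})(C^N)\le2^{pq}(A^pC^{N-p})(B^qC^{N-q}).
\]
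\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $\langle x,y\rangle=(xy\Theta)$, and scale $C$ so that
$\langle C,C\rangle=1$. Decompose $A=aC+A'$ and $B=bC+B'$ with $A'$ and
$B'$ orthogonal to $C$. The form is negative semidefinite on
$C^\perp$. Since $\langle A,A\rangle\ge0$, we have
$|\langle A',A'\rangle|\le a^2$, and similarly for $B$. The
Cauchy--Schwarz inequality gives $\langle A',B'\rangle\le ab$, so
$\langle A,B\rangle\le2ab$.

(b) Put $x_{s,t}=(A^sB^tC^{N-s-t})$. By (a),
\[
  \frac{x_{s+1,t+1}\,x_{s,t}}{x_{s+1,t}\,x_{s,t+1}}\le2
  \quad\text{for $s+t\le N-2$.}
\]
Multiply these inequalities over $0\le s<p$ and $0\le t<q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:basic}]
Part (a) is trivial for $i=N$. For $i<N$ it is the Hodge index theorem
for $H_n$ and $H_0$, with $\Theta=H_n^{i-1}H_0^{N-i-1}$. For the other
parts, we note that~\eqref{eqn:shift} gives
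\[
  (H_{m+n}^pH_m^{N-p})=(H_m^N)\,D_p(n).
\]
So Lemma~\ref{lemma:reverse}(b) with $(A,B,C)=(H_{m+n},H_0,H_m)$ reads
\[
  (H_{m+n}^pH_0^qH_m^{N-p-q})\le2^{pq}\,e\,D_p(n)D_{N-q}(m).
\]
Taking $(p,q)=(i,N-i)$ gives (b). Taking $m=n=1$ and $(p,q)=(j,N-1-j)$
gives (c).
\end{proof}

\section{A Lower Bound from Two Iterates}
\label{section:lowerbound}

Inequality~\eqref{eqn:fekete} bounds the dynamical degrees from above
by the degrees of one iterate. In this section we bound them from
below by the degrees of two iterates.

\begin{theorem}
\label{theorem:lowerbound}
Let $f$ be a twisted map, let $1\le i\le N$, and put
\[
  \beta=\frac{D_{i+1}(1)}{D_{i-1}(1)},
  \qquad
  \gamma=\frac{D_i(2)}{C_ND_{i-1}(1)D_i(1)}.
\]
If $\gamma^2\ge2^{i+1}\beta$, then $\mu_i(f)\ge2^{-i}\gamma$.
\end{theorem}

\begin{corollary}
\label{corollary:local}
Let $f$ be a twisted map and let $\e>0$. There is an $m\ge1$ with the
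following property. If $g$ is a twisted map, over any difference field,
such that
\[
  \deg_j\bigl(g^{[n]}\bigr)=\deg_j\bigl(f^{[n]}\bigr)
  \quad\text{for $0\le j\le N$ and $n\in\{m,2m\}$,}
\]
then $\lambda_i(g)>\lambda_i(f)-\e$ for all $i$.
\end{corollary}

We begin with a recursive inequality for the classes $H_n$. Its shape,
and its derivation from Siu's criterion, are due to Xie~\cite{X2}.

\begin{lemma}
\label{lemma:recursive}
With $\beta$ and $\gamma$ as in Theorem~\ref{theorem:lowerbound}, the
class
\[
  H_{n+1}+\beta H_{n-1}-\gamma H_n
\]
is big for every $n\ge1$.
\end{lemma}

\begin{proof}
We check Siu's criterion for $A=H_{n+1}+\beta H_{n-1}$ and
$B=\gamma H_n$. By~\eqref{eqn:shift}, we may assume that $n=1$. Write
$D_j=D_j(1)$ and
\[
  T_j=\beta^{N-1-j}D_jD_{j+1}\quad\text{for $0\le j\le N-1$,}
\]
with the convention $0^0=1$.

We claim that $T_{i-1}$ is the largest of the $T_j$. If $i=N$, then
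$\beta=0$ and all of the others vanish. If $i<N$, then
\[
  \frac{T_{j+1}}{T_j}=\frac{D_{j+2}/D_j}{D_{i+1}/D_{i-1}}.
\]
This ratio is non-increasing in $j$ by
Proposition~\ref{proposition:basic}(a), and it equals $1$ at $j=i-1$.
This proves the claim.

Using Proposition~\ref{proposition:basic}(c), we find that
\begin{align*}
  N(A^{N-1}B)
  &\le N\gamma e\sum_{j=0}^{N-1}\binom{N-1}{j}2^{j(N-1-j)}T_j\\
  &\le N\,2^{N-1+(N-1)^2/4}\,\gamma e\,T_{i-1}\\
  &< C_N\gamma e\,T_{i-1}
   =\beta^{N-i}(H_2^iH_0^{N-i})
   \le(A^N).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:lowerbound}]
For $n\ge1$, put
\[
  R_n=\frac{(H_n^{i-1}H_{n-1}H_0^{N-i})}{(H_n^iH_0^{N-i})}.
\]
We first show by induction that
\begin{equation}
  \label{eqn:R}
  R_n\le 2/\gamma\quad\text{for all $n\ge1$.}
\end{equation}
Proposition~\ref{proposition:basic}(b) gives
$\gamma\le D_i(1)/D_{i-1}(1)=1/R_1$, which settles the case $n=1$.

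Now fix $n\ge1$ and define
\begin{align*}
  u_s&=(H_{n+1}^sH_n^{i-s}H_0^{N-i})
    &&\text{for $0\le s\le i$,}\\
  v_s&=(H_{n+1}^sH_n^{i-1-s}H_{n-1}H_0^{N-i})
    &&\text{for $0\le s\le i-1$,}\\
  w_s&=(H_{n+1}^sH_n^{i-1-s}H_0^{N-i+1})
    &&\text{for $0\le s\le i-1$.}
\end{align*}
Then $R_n=v_0/u_0$ and $R_{n+1}=u_{i-1}/u_i$. For $0\le s\le i-2$, we
apply Lemma~\ref{lemma:reverse}(a) with
\[
  A=H_{n+1},\qquad C=H_n,\qquad\Theta=H_{n+1}^sH_n^{i-2-s}H_0^{N-i}.
\]
The choice $B=H_{n-1}$ gives $v_{s+1}u_s\le2u_{s+1}v_s$, and the choice
$B=H_0$ gives $w_{s+1}u_s\le2u_{s+1}w_s$. Hence
\begin{equation}
  \label{eqn:telescope}
  \frac{v_{i-1}}{u_{i-1}}\le2^{i-1}\frac{v_0}{u_0}
  \qquad\text{and}\qquad
  \frac{w_{i-1}}{u_{i-1}}\le2^{i-1}\frac{w_0}{u_0}.
\end{equation}

Intersecting the big class of Lemma~\ref{lemma:recursive} with
$H_{n+1}^{i-1}H_0^{N-i}$ gives $u_i+\beta v_{i-1}\ge\gamma u_{i-1}$. So
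if $R_n\le2/\gamma$, then
\[
  \frac1{R_{n+1}}=\frac{u_i}{u_{i-1}}
  \ge\gamma-2^{i-1}\beta R_n
  \ge\gamma-\frac{2^i\beta}{\gamma}
  \ge\frac\gamma2,
\]
where the last step uses $\gamma^2\ge2^{i+1}\beta$. This
proves~\eqref{eqn:R}.

We now combine~\eqref{eqn:R} with the second inequality
in~\eqref{eqn:telescope} to obtain
\[
  \frac{D_i(n+1)}{D_i(n)}
  =\frac{u_i}{u_{i-1}}\cdot\frac{u_{i-1}}{u_0}
  \ge\frac{\gamma}{2^i}\cdot\frac{w_{i-1}}{w_0}
  =\frac{\gamma}{2^i}\cdot\frac{D_{i-1}(n+1)}{D_{i-1}(n)}.
\]
This holds for every $n\ge1$. Multiplying over $n$ and taking roots
gives $\lambda_i(f)\ge2^{-i}\gamma\lambda_{i-1}(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:local}]
Let $0<\theta<1$, and write $\mu_i=\mu_i(f)$. Call $i$ a \emph{break}
if $\mu_i>\mu_{i+1}$. By~\eqref{eqn:mu}, the index $N$ is a break.

Let $i$ be a break, and let $\beta_m$ and $\gamma_m$ be the numbers that
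Theorem~\ref{theorem:lowerbound} attaches to $f^{[m]}$. As $m\to\infty$,
\[
  \gamma_m^{1/m}
  =\left(\frac{D_i(2m)}{C_ND_{i-1}(m)D_i(m)}\right)^{1/m}
  \longrightarrow\mu_i,
  \qquad
  \beta_m^{1/m}\longrightarrow\mu_i\mu_{i+1}<\mu_i^2.
\]
So we can choose $m$ such that, at every break $i$,
\[
  \gamma_m^2\ge2^{i+1}\beta_m
  \qquad\text{and}\qquad
  2^{-i}\gamma_m\ge(\theta\mu_i)^m.
\]
By hypothesis, the same numbers $\beta_m$ and $\gamma_m$ are attached to
$g^{[m]}$. Theorem~\ref{theorem:lowerbound} therefore gives
$\mu_i(g)\ge\theta\mu_i$ at every break.

For an arbitrary index $j$, let $i$ be the least break with $i\ge j$.
Then
\[
  \mu_j(g)\ge\mu_i(g)\ge\theta\mu_i=\theta\mu_j.
\]
It follows that $\lambda_i(g)\ge\theta^N\lambda_i(f)$ for all $i$, and
it suffices to take $\theta$ close to $1$.
\end{proof}

\section{Semicontinuity in Difference Families}
\label{section:semicontinuity}

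In this section we fix a type $(e,k)$ and construct one space that
parametrizes the twisted maps of this type over all difference fields.

Let $r$ be the total number of coefficients of $G$ and $F$, and let
\[
  R=\ZZ\bigl[\s^jy_l: j\ge0,\ 1\le l\le r\bigr]
\]
be the ring of difference polynomials in $r$ variables. Let
\[
  \Spec^\s R=\bigl\{\gp\in\Spec R:\s^{-1}(\gp)=\gp\bigr\},
\]
with the topology induced from $\Spec R$.

Evaluation at the coefficients of a twisted map $f$ is a homomorphism
$R\to K$ that commutes with $\s$. Its kernel $\gp_f$ lies in
$\Spec^\s R$, because $\s$ is injective on $K$. The map $f$ is defined
over the difference subfield $\operatorname{Frac}(R/\gp_f)$ of $K$.
Degrees are invariant under field extension, so the numbers
$\deg_i(f^{[n]})$ and $\lambda_i(f)$ depend only on $\gp_f$.

\begin{definition}
We write $\Scal=\Scal_{e,k}\subset\Spec^\s R$ for the subspace
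consisting of the ideals $\gp_f$. We say that $g$ is a
\emph{specialization} of $f$ if they have the same type and
$\gp_f\subset\gp_g$. In other words, the coefficients of $g$ satisfy
every difference equation over $\ZZ$ that the coefficients of $f$
satisfy.
\end{definition}

\begin{theorem}
\label{theorem:semicontinuity}
The space $\Scal$ is noetherian and is locally closed in $\Spec^\s R$.
Each of its irreducible closed subsets has a generic point. For all $i$
and all $c\in\RR$, the set
\[
  \Scal(i,c)=\bigl\{\gp\in\Scal:\lambda_i(\gp)\le c\bigr\}
\]
is closed in $\Scal$.
\end{theorem}

An ideal $I\subset R$ is called \emph{perfect} if $\s(I)\subset I$ and
if $P\s(P)\in I$ implies $P\in I$. We quote the basis theorem for
difference polynomials.

\begin{proposition}[Ritt--Raudenbush]
\label{proposition:RR}
The perfect ideals of $R$ satisfy the ascending chain condition.
\end{proposition}

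\begin{proof}
The basis theorem says that this chain condition passes from a
difference ring to the ring of difference polynomials over it in
finitely many variables; see \cite{RR}, \cite[Chapter~3]{Co}, or
\cite[Section~2.5]{Le}. We apply it to the noetherian ring $\ZZ$.
\end{proof}

We also need two standard lemmas; cf.\ \cite{X2}.

\begin{lemma}
\label{lemma:topology}
Let $T$ be a noetherian space whose irreducible closed subsets have
generic points, and let $\phi:T\to\RR$. Suppose that for each
irreducible closed set $Z$, with generic point $\eta$, the following
hold.
\begin{itemize}
\item[\textup{(i)}] We have $\phi\le\phi(\eta)$ on $Z$.
\item[\textup{(ii)}] For each $\e>0$, we have $\phi>\phi(\eta)-\e$ on
a non-empty open subset of $Z$.
\end{itemize}
Then $\{\phi\le c\}$ is closed for every $c$.
\end{lemma}

\begin{proof}
Let $A=\{\phi\le c\}$, and let $Z$ be an irreducible component of the
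closure of $A$. Then $A\cap Z$ is dense in $Z$, so (ii) gives
$\phi(\eta)\le c$. By (i), we have $Z\subset A$.
\end{proof}

For $l\ge1$, consider the affine space over $\ZZ$ of pairs $(G,F)$, where
$G$ is a form of degree $e$ on $\PP^{N+1}$ and $F$ is a tuple of $N+2$
forms of degree $l$. Let $W_l$ be the locus where $G$ is absolutely
irreducible and does not divide every $F_j$. It is open. Indeed, the
reducible forms are the image of finitely many proper multiplication
maps between projective spaces, and divisibility by a non-zero form is
expressed by the vanishing of minors.

For $w\in W_l$, let $\Gamma_w\subset\PP^{N+1}\times\PP^{N+1}$ be the
closure of the graph of $F$ on $\{G=0\}$. We put
\[
  \delta_i(w)=(h_2^ih_1^{N-i}\cdot\Gamma_w),
\]
where $h_1$ and $h_2$ are the two hyperplane classes.

\begin{lemma}
\label{lemma:degrees}
For every $c$, the set $\{\delta_i\le c\}$ is closed in $W_l$.
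\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemma:topology}. Let $Z\subset W_l$ be an integral
closed subscheme with generic point $\eta$. The universal hypersurface
over $Z$ is flat with geometrically integral fibers. Its open subset
$U=\{F\ne0\}$ meets every fiber. Let $\Gamma$ be the closure of the
graph of $F$ on $U$.

Over a non-empty open subset of $Z$, the scheme $\Gamma$ is flat and the
complement of the graph in $\Gamma$ has fibers of dimension less than
$N$. Over this subset the cycle of the fiber at $w$ is $\Gamma_w$, so
$\delta_i$ is constant there. This proves (ii).

For (i), let $w\in Z$ with $w\ne\eta$. Choose a discrete valuation ring
of the function field of $Z$ that dominates $\mathcal O_{Z,w}$. The
closure of $\Gamma_\eta$ over this ring is flat. It contains the graph
of $F$ on the base change of $U$, since that base change is integral.
So its special fiber is an effective $N$-cycle having the base change
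of $\Gamma_w$ as a component. As $h_1$ and $h_2$ are nef, we get
$\delta_i(w)\le\delta_i(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:semicontinuity}]
A closed subset $Z$ of $\Spec^\s R$ is determined by the ideal
$I(Z)=\bigcap_{\gp\in Z}\gp$, and this ideal is perfect. So
Proposition~\ref{proposition:RR} shows that $\Spec^\s R$ is noetherian.
If $Z$ is irreducible, then $I(Z)$ is prime and
$\s^{-1}(I(Z))=I(Z)$, so $I(Z)$ is a generic point of $Z$.

Let $(G,F)$ be the universal pair over $R$. A point of $\Spec^\s R$
lies in $\Scal$ exactly when the following conditions hold over its
residue field:
\[
  (G,F)\in W_k,\qquad
  \delta_N(G,F)>0,\qquad
  G\ \text{divides}\ G^\s(F_0,\ldots,F_{N+1}).
\]
The third condition says that $F$ maps $X$ into $X^\s$, and the second
says that the image has dimension $N$. The first two conditions are
open by Lemma~\ref{lemma:degrees}, and the third is closed on the set
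where they hold. Thus $\Scal$ is locally closed. Being noetherian and
having generic points both pass to locally closed subspaces.

For $n\ge1$, the tuple $F^{[n]}=F^{\s^{n-1}}\circ\cdots\circ F$ consists
of forms of degree $k^n$ with coefficients in $R$. At a point of
$\Scal$ it does not vanish identically on $X$, because each of the maps
$X^{\s^j}\dashrightarrow X^{\s^{j+1}}$ is dominant. So $(G,F^{[n]})$
defines a continuous map $\Scal\to W_{k^n}$, and the pullback of
$\delta_j$ is the function
\[
  \delta_{j,n}:\gp_f\longmapsto\deg_j\bigl(f^{[n]}\bigr).
\]
By Lemma~\ref{lemma:degrees}, the sublevel sets of $\delta_{j,n}$ are
closed.

We now apply Lemma~\ref{lemma:topology} to $\lambda_i$. Let
$Z\subset\Scal$ be an irreducible closed set with generic point $\eta$.
We have $\delta_{j,n}\le\delta_{j,n}(\eta)$ on $Z$ for all $j$ and $n$,
which gives (i). Given $\e>0$, let $m$ be the integer that
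Corollary~\ref{corollary:local} provides for a twisted map representing
$\eta$. Since the degrees are integers, the finitely many conditions
\[
  \delta_{j,n}=\delta_{j,n}(\eta)
  \quad\text{for $0\le j\le N$ and $n\in\{m,2m\}$}
\]
define an open neighborhood of $\eta$ in $Z$. On this neighborhood we
have $\lambda_i>\lambda_i(\eta)-\e$, which gives (ii).
\end{proof}

\section{Answers to Questions~\ref{question:gap},
\ref{question:finite}, and~\ref{question:late}}
\label{section:answers}

We fix $d\ge1$ and $1\le i\le N$. In this section $\Scal$ denotes the
disjoint union of the finitely many spaces $\Scal_{e,k}$ with
$e,k\le d$. By Theorem~\ref{theorem:semicontinuity}, it is noetherian,
it has generic points, and the sets $\Scal(i,c)$ are closed. In
particular, on an irreducible closed set the function $\lambda_i$
attains its maximum at the generic point. We write
\[
  \Lambda=\lambda_i(\Scal)
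\]
for the set of $i$'th dynamical degrees of twisted maps of complexity
at most $d$.

\begin{corollary}
\label{corollary:dcc}
The set $\Lambda$ is well-ordered and compact.
\end{corollary}

\begin{corollary}
\label{corollary:finite}
Let $c\ge1$. There are
\begin{itemize}
\item a finite set $\Sigma_{e,k}$ of difference polynomials over $\ZZ$
for each type $(e,k)$ with $e,k\le d$,
\item finitely many twisted maps $g_1,\ldots,g_s$, and
\item integers $n\ge1$ and $B\ge0$,
\end{itemize}
such that the following are equivalent for every twisted map $f$ of
type $(e,k)$ with $e,k\le d$.
\begin{itemize}
\item[\textup{(a)}] $\lambda_i(f)\le c$.
\item[\textup{(b)}] The coefficients of $f$ form a common zero of
$\Sigma_{e,k}$.
\item[\textup{(c)}] $f$ is a specialization of one of $g_1,\ldots,g_s$.
\item[\textup{(d)}] $\deg_i(f^{[n]})\le B$.
\end{itemize}
\end{corollary}

For $i=c=1$, part (c) says that the integrable equations of given order
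and degree fall into finitely many maximal families.

\begin{corollary}
\label{corollary:late}
Let $K_0$ be a difference field, and let $K_0\{u\}$ be the ring of
difference polynomials in $u=(u_1,\ldots,u_t)$. Let $f$ be a twisted map
over the fraction field of $K_0\{u\}$ whose coefficients lie in
$K_0\{u\}$. For every $\e>0$ there is a non-zero $P\in K_0\{u\}$ with the
following property. If $v$ is a $t$-tuple in a difference field
extension of $K_0$ and $P(v)\ne0$, then the substitution $u=v$ gives a
twisted map $f_v$, and
\[
  \lambda_i(f)-\e<\lambda_i(f_v)\le\lambda_i(f).
\]
In particular, we have the following.
\begin{itemize}
\item[\textup{(a)}]
Suppose that for each $m$ the elements $\s^jv^{(m)}_l$, with $0\le j<m$
and $1\le l\le t$, are algebraically independent over $K_0$. Then
$\lambda_i(f_{v^{(m)}})\to\lambda_i(f)$ as $m\to\infty$.
\item[\textup{(b)}]
Suppose that $t=1$ and that $\s$ is the identity on $K_0$. For a
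non-constant $\varphi\in K_0(z)$, let $f_\varphi$ be obtained by taking
$v=z$ in the field $K_0(z)$ with $\s(z)=\varphi(z)$. Then
$\lambda_i(f_\varphi)\to\lambda_i(f)$ as $\deg\varphi\to\infty$.
\end{itemize}
\end{corollary}

Part (a) applies to the generic solutions of confinement conditions
whose orders tend to infinity, so it answers
Question~\ref{question:late}. Part (b) describes the relative dynamical
degrees of skew products over base maps of large degree.

\begin{proof}[Proof of Corollary~\ref{corollary:dcc}]
A strictly decreasing sequence $c_1>c_2>\cdots$ in $\Lambda$ would give
a strictly decreasing sequence of closed sets $\Scal(i,c_j)$ in a
noetherian space. So $\Lambda$ is well-ordered. It is bounded above by
the values of $\lambda_i$ at the generic points of the finitely many
components of $\Scal$.

It remains to show that $\Lambda$ contains the limit $c$ of any
increasing sequence $\lambda_i(\gp_j)$. Some irreducible component of
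$\Scal(i,c)$ contains $\gp_j$ for infinitely many $j$. Its generic point
$\eta$ satisfies $\lambda_i(\gp_j)\le\lambda_i(\eta)\le c$ for these
$j$. Hence $c=\lambda_i(\eta)\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:finite}]
The complement of $\Scal(i,c)$ in $\Scal_{e,k}$ is an open subset of a
noetherian space, so it is quasi-compact. It is therefore a finite
union of basic open sets $\{\gp:P\notin\gp\}$. Taking $\Sigma_{e,k}$ to
be the set of these polynomials $P$ makes (a) equivalent to (b).

Let $g_1,\ldots,g_s$ represent the generic points of the irreducible
components of $\Scal(i,c)$. Then (a) is equivalent to (c).

By Corollary~\ref{corollary:dcc}, there is a $c'>c$ such that $\Lambda$
does not meet the interval $(c,c')$. Since $\lambda_i(g_j)\le c$ for
every $j$, we can choose $n$ such that
\[
  B:=\max_{1\le j\le s}\deg_i\bigl(g_j^{[n]}\bigr)
  \quad\text{satisfies}\quad
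  C_NB<(c')^n.
\]
Degrees do not increase under specialization, so (c) implies (d). If
(d) holds, then~\eqref{eqn:fekete} gives $\lambda_i(f)<c'$, and hence
(a) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:late}]
Let $(e,k)$ be the type of $f$. By
Theorem~\ref{theorem:semicontinuity}, the set
\[
  O=\bigl\{\gp\in\Scal_{e,k}:\lambda_i(\gp)>\lambda_i(f)-\e\bigr\}
\]
is locally closed in $\Spec^\s R$, and it contains $\gp_f$. So there is
a $Q\in R\smallsetminus\gp_f$ such that $O$ contains every
$\gp\in\Spec^\s R$ with $\gp\supset\gp_f$ and $Q\notin\gp$. Let
$P\in K_0\{u\}$ be the value of $Q$ at the coefficients of $f$. It is
non-zero.

If $P(v)\ne0$, then the kernel of $R\to K_0\{u\}$ followed by evaluation
at $v$ contains $\gp_f$ and does not contain $Q$. So this kernel lies in
$O$. Thus $f_v$ is a twisted map with $\lambda_i(f_v)>\lambda_i(f)-\e$.
It is a specialization of $f$, which gives the upper bound.

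Part (a) follows because $P$ involves only finitely many shifts of $u$.

For (b), we must show that if $P\in K_0[z_0,\ldots,z_n]$ is non-zero
and $q=\deg\varphi$ is large in terms of $P$, then
\[
  P\bigl(z,\varphi(z),\ldots,\varphi^{\circ n}(z)\bigr)\ne0.
\]
We use induction on $n$, the case $n=0$ being clear. Write
$P=\sum_jP_j(z_0,\ldots,z_{n-1})z_n^j$. By induction, for large $q$ the
non-zero $P_j$ remain non-zero after the substitution. They become
rational functions of $z$ of degree $O(q^{n-1})$, where the implied
constant depends only on $P$. The degree of a root in $K_0(z)$ of a
non-zero polynomial over $K_0(z)$ is at most the sum of the degrees of
its non-zero coefficients. So if $P$ vanishes after the substitution,
then $q^n=\deg\varphi^{\circ n}=O(q^{n-1})$, and $q$ is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AX}
M.~Abboud and J.~Xie,
\emph{Dynamical degrees of twisted rational maps},
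arXiv:2608.09275.

\bibitem{BV}
M.~P. Bellon and C.-M. Viallet,
\emph{Algebraic entropy},
Comm. Math. Phys. \textbf{204} (1999), 425--437.

\bibitem{BC}
J.~Blanc and S.~Cantat,
\emph{Dynamical degrees of birational transformations of projective
surfaces},
J. Amer. Math. Soc. \textbf{29} (2016), 415--471.

\bibitem{Co}
R.~M. Cohn,
\emph{Difference Algebra},
Interscience, New York, 1965.

\bibitem{Da}
N.-B. Dang,
\emph{Degrees of iterates of rational maps on normal projective
varieties},
Proc. Lond. Math. Soc. \textbf{121} (2020), 1268--1310.

\bibitem{GRWM}
B.~Grammaticos, A.~Ramani, R.~Willox, and T.~Mase,
\emph{Detecting discrete integrability: the singularity approach},
arXiv:1809.00853.

\bibitem{HV}
J.~Hietarinta and C.~Viallet,
\emph{Discrete Painlev\'e I and singularity confinement in projective
space},
Chaos Solitons Fractals \textbf{11} (2000), 29--32.

\bibitem{Hu}
F.~Hu,
\emph{Degree growth of rational and meromorphic self-maps},
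arXiv:2610.18094.

\bibitem{JL}
C.~Jiang and Z.~Li,
\emph{Algebraic reverse Khovanskii--Teissier inequality via Okounkov
bodies},
Math. Z. \textbf{305} (2023).

\bibitem{La}
R.~Lazarsfeld,
\emph{Positivity in Algebraic Geometry I},
Springer, Berlin, 2004.

\bibitem{Le}
A.~Levin,
\emph{Difference Algebra},
Springer, New York, 2008.

\bibitem{Ma}
T.~Mase,
\emph{Studies on spaces of initial conditions for nonautonomous
mappings of the plane},
arXiv:1702.05884.

\bibitem{RR}
J.~F. Ritt and H.~W. Raudenbush,
\emph{Ideal theory and algebraic difference equations},
Trans. Amer. Math. Soc. \textbf{46} (1939), 445--452.

\bibitem{SC}
J.~H. Silverman and G.~S. Call,
\emph{Degeneration of dynamical degrees in families of maps},
Acta Arith. \textbf{184} (2018), 101--116.

\bibitem{WGR}
R.~Willox, B.~Grammaticos, and A.~Ramani,
\emph{The trouble with deautonomising higher order maps},
arXiv:2602.04147.

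\bibitem{WMRG}
R.~Willox, T.~Mase, A.~Ramani, and B.~Grammaticos,
\emph{Full-deautonomisation of a lattice equation},
arXiv:1603.00152.

\bibitem{X1}
J.~Xie,
\emph{Periodic points of birational transformations on projective
surfaces},
Duke Math. J. \textbf{164} (2015), 903--932.

\bibitem{X2}
J.~Xie,
\emph{Algebraic dynamics and recursive inequalities},
arXiv:2402.12678.

\end{thebibliography}

\end{document}
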